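\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\G}{\Gamma}

\begin{document}

\begin{center}
\LARGE\bf
On $Q$-polynomial distance-regular graphs with $a_D=0$
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\G$ denote a $Q$-polynomial distance-regular graph with diameter
$D\ge 3$. If $\G$ is bipartite or antipodal, then its intersection number
$a_D$ is zero. We prove the converse: if $a_D=0$, then $\G$ is bipartite or
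an antipodal double cover. Thus for valency at least three, $\G$ is
imprimitive if and only if $a_D=0$. It follows that no primitive tight
graph is $Q$-polynomial. It also follows that the tight graphs with
classical parameters are the Johnson graphs $J(2D,D)$, the halved
$2D$-cubes, and the Gosset graph.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple.

Let $\G$ denote a connected graph with vertex set $X$, distance function
$\partial$, and diameter $D\ge3$. For $x\in X$ let $\G_i(x)$ denote the set
of vertices at distance $i$ from $x$, and write $\G(x)=\G_1(x)$. The graph
$\G$ is {\em distance-regular} whenever
$p^h_{ij}=|\G_i(x)\cap\G_j(y)|$ depends only on $i$, $j$ and
$h=\partial(x,y)$. In this case we write
\[
 c_i=p^i_{1,i-1},\qquad a_i=p^i_{1i},\qquad b_i=p^i_{1,i+1},\qquad
 k_i=p^0_{ii},\qquad k=k_1,
\]
and we let $k=\theta_0>\theta_1>\cdots>\theta_D$ denote the eigenvalues of
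the adjacency matrix. The orthogonal projections onto the eigenspaces are
the {\em primitive idempotents} of $\G$.

\begin{definition}\label{def:Q}
A distance-regular graph $\G$ is {\em $Q$-polynomial} whenever its
primitive idempotents have an ordering $\{E_i\}_{i=0}^D$ with the following
properties.
\begin{itemize}
\item[(i)] $E_0$ belongs to the eigenvalue $k$.
\item[(ii)] For $0\le i\le D$ the entrywise product $E_1\circ E_i$ has the
form
\[
 |X|^{-1}\bigl(b^*_{i-1}E_{i-1}+a^*_iE_i+c^*_{i+1}E_{i+1}\bigr),
\]
where $E_{-1}=E_{D+1}=0$ and $b^*_{j-1}c^*_j\ne0$ for $1\le j\le D$.
\end{itemize}
If $E_1$ belongs to the eigenvalue $\theta$, then $\G$ is said to be
{\em $Q$-polynomial with respect to $\theta$}.
\end{definition}

Accounts of the general theory can be found in \cite{BI,BCN,DKT}.

Our topic is the condition $a_D=0$. Recall that $\G$ is {\em imprimitive}
whenever one of its distance-$i$ graphs $(1\le i\le D)$ is disconnected.
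For $k\ge3$ this happens exactly when $\G$ is bipartite or antipodal
\cite[Theorem 4.2.1]{BCN}, and in both cases $a_D=0$. We call $\G$ an
{\em antipodal double cover} whenever $k_D=1$. In general $a_D=0$ does not
force imprimitivity, as the Patterson graph shows. Whether it does so for
$Q$-polynomial graphs is one of the questions surrounding their
classification; see the open problems in \cite[Section 18]{DKT}. The
following theorem answers this question for every diameter.

\begin{theorem}\label{thm:main}
Let $\G$ denote a $Q$-polynomial distance-regular graph with diameter
$D\ge3$ and $a_D=0$. Then $\G$ is bipartite or an antipodal double cover.
\end{theorem}

\begin{corollary}\label{cor:imp}
A $Q$-polynomial distance-regular graph with $D\ge3$ and $k\ge3$ is
imprimitive if and only if $a_D=0$.
\end{corollary}

Juri\v{s}i\'c, Koolen and Terwilliger \cite{JKT} showed that
\[
 \Bigl(\theta_1+\frac{k}{a_1+1}\Bigr)\Bigl(\theta_D+\frac{k}{a_1+1}\Bigr)
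 \ge-\frac{ka_1b_1}{(a_1+1)^2}.
\]
The graph $\G$ is {\em tight} whenever it is not bipartite and equality
holds. A tight graph has $a_D=0$ \cite{JKT}. For the notion of classical
parameters see \cite[Section 6.1]{BCN}.

\begin{corollary}\label{cor:tight}
Let $\G$ denote a tight distance-regular graph with $D\ge3$.
\begin{itemize}
\item[\rm(i)] If $\G$ is $Q$-polynomial, then $\G$ is an antipodal double
cover.
\item[\rm(ii)] If $\G$ has classical parameters, then $\G$ is the Johnson
graph $J(2D,D)$, the halved $2D$-cube, or the Gosset graph.
\end{itemize}
\end{corollary}

Let us describe the earlier work. Pascasio \cite{P2} proved that a
nonbipartite $Q$-polynomial graph has $a_D=0$ if and only if it is tight.
Juri\v{s}i\'c and Koolen \cite{JK2} proved that the tight graphs of
diameter three are antipodal double covers, so the case $D=3$ of Theorem
\ref{thm:main} is known. Juri\v{s}i\'c and Vidali \cite{JV} determined which
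classical parameters $(D,b,\alpha,\beta)$ are tight, and ruled out the
family with $\alpha=b-1$. Koolen, Lee, Li, Li, Liang and Tan \cite{KL}
proved their conjecture that a tight graph with classical parameters and
$b\ge2$ is not locally the block graph of an orthogonal array or a Steiner
system.

Our proof uses the local partitions introduced by Juri\v{s}i\'c and Koolen
\cite{JK1}. A count made at distance $D-1$ bounds the denominator of a
certain ratio of cosine differences. We compare this bound with the
three-term recurrence for the cosines, and find that a counterexample must
have classical parameters with $b\ge2$. For $D\ge5$ these parameters are
excluded using Neumaier's claw bound \cite{N}, a tool that was applied to
tight graphs in \cite{KL}. For $D=4$ the claw bound does not apply, and we
solve a Diophantine equation instead.

The pieces are put together in Section \ref{sec:proof}.

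\section{Cosine sequences}

Let $\G$ denote a distance-regular graph with $D\ge3$, and let
$\theta\ne k$ denote an eigenvalue of $\G$.

\begin{definition}\label{def:cos}
The {\em cosine sequence} $\{u_i\}_{i=0}^D$ for $\theta$ is given by
$u_0=1$ and
\begin{equation}\label{eq:cos}
 c_iu_{i-1}+a_iu_i+b_iu_{i+1}=\theta u_i\qquad(0\le i\le D),
\end{equation}
where $c_0=b_D=0$. Thus $u_1=\theta/k$. The {\em differences} for $\theta$
are
\[
 d_i=u_{i-1}-u_i\qquad(1\le i\le D).
\]
\end{definition}

The next lemma collects standard facts.

\begin{lemma}\label{lem:std}
{\rm(\cite[Sections 4.1, 8.1]{BCN}, \cite[Section 2]{JKT})}
The following hold.
\begin{itemize}
\item[\rm(i)] There exist unit vectors $\hat x$ $(x\in X)$ in a Euclidean
space such that $\langle\hat x,\hat y\rangle=u_{\partial(x,y)}$ for
$x,y\in X$.
\item[\rm(ii)] The multiplicity of $\theta$ is
$|X|/\sum_{i=0}^Dk_iu_i^2$.
\item[\rm(iii)] If $\theta=\theta_1$ then $d_i>0$ for all $i$. If
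$\theta=\theta_D$ then $(-1)^{i-1}d_i>0$ for all $i$.
\item[\rm(iv)] If $\G$ is $Q$-polynomial with respect to $\theta$, then
$u_0,\ldots,u_D$ are distinct and there is a real number $\beta$ such that
\begin{equation}\label{eq:rec}
 d_{i-1}+d_{i+1}=\beta d_i\qquad(2\le i\le D-1).
\end{equation}
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:ends}
We have $b_1d_2=(1+\theta)d_1$. If $a_D=0$, then $u_{D-1}=u_1u_D$ and
$d_D=-u_Dd_1$.
\end{lemma}

\begin{proof}
Set $i=1$ and $i=D$ in \eqref{eq:cos}, and use $c_i+a_i+b_i=k$.
\end{proof}

\begin{lemma}\label{lem:sym}
Assume that $a_D=0$ and that $\G$ is $Q$-polynomial with respect to
$\theta$. If $d_1/d_2=d_D/d_{D-1}$, then $k_D=1$.
\end{lemma}

\begin{proof}
The sequences $\{d_i\}$ and $\{d_{D+1-i}\}$ satisfy \eqref{eq:rec}, and
their first two terms are proportional. So there is a scalar $c$ with
$d_{D+1-i}=cd_i$ for all $i$. Taking $i=1$ and $i=D$ gives $c^2=1$. By Lemma
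\ref{lem:ends} we have $u_D=-c$. Since $u_D\ne u_0$ we get $u_D=-1$. Hence
$\hat y=-\hat x$ for all $y\in\G_D(x)$. Distinct vertices have distinct
vectors, because $u_i\ne1$ for $i\ge1$. Therefore $k_D=1$.
\end{proof}

When the two ratios in Lemma \ref{lem:sym} differ, we will use the
following estimates.

\begin{lemma}\label{lem:convex}
Assume $D\ge4$. Let $B$ and $t_1,\ldots,t_D$ denote positive real numbers
such that $t_{i-1}+t_{i+1}=Bt_i$ for $2\le i\le D-1$. Assume $t_1/t_2\ge2$
and $t_1/t_2>t_D/t_{D-1}$. Then the following hold.
\begin{itemize}
\item[\rm(i)] $t_2>t_3$.
\item[\rm(ii)] If $D\ge5$ then $t_2/t_3>t_1/(2t_2)$.
\item[\rm(iii)] If $t_4>t_3$ then $t_3<t_4<\cdots<t_D$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $B>t_1/t_2\ge2$, so the sequence $\{t_i\}$ is strictly convex. This
gives (iii). By the recurrence, $t_it_{D-i}-t_{i+1}t_{D+1-i}$ is independent
of $i$ for $1\le i\le D-1$. It is positive for $i=1$. So $t_i/t_{D+1-i}$
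strictly decreases with $i$. Comparing $i=2$ with $i=D-1$ we get
$t_2>t_{D-1}$. By convexity $t_i<t_2$ for $3\le i\le D-1$. This gives (i).
For $D\ge5$ it also gives $Bt_3=t_2+t_4<2t_2$, and hence (ii).
\end{proof}

\section{The local graphs}

The following assumption is in force through Section \ref{sec:four}.

\begin{assumption}\label{ass}
$\G$ is a nonbipartite $Q$-polynomial distance-regular graph with $D\ge3$
and $a_D=0$.
\end{assumption}

For $z\in X$ the {\em local graph} $\Delta(z)$ is the subgraph induced on
$\G(z)$. We need three published results.

\begin{proposition}\label{prop:known}
Under Assumption {\rm\ref{ass}} the following hold.
\begin{itemize}
\item[\rm(i)] {\rm\cite{P2}} $\G$ is tight, and $a^*_D=0$ for each ordering
as in Definition {\rm\ref{def:Q}}.
\item[\rm(ii)] {\rm\cite{P1}} Let $E,F$ denote primitive idempotents other
than $E_0$. If $E\circ F$ is a scalar multiple of a primitive idempotent,
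then $E,F$ belong to $\theta_1,\theta_D$ in some order.
\item[\rm(iii)] {\rm\cite[Theorem 12.6]{JKT}} Each local graph is connected
and strongly regular, with eigenvalues $a_1>r>-m$, where
\[
 r=-1-\frac{b_1}{1+\theta_D},\qquad -m=-1-\frac{b_1}{1+\theta_1}.
\]
\end{itemize}
\end{proposition}

\begin{corollary}\label{cor:which}
$\G$ is $Q$-polynomial with respect to $\theta_1$ or $\theta_D$.
\end{corollary}

\begin{proof}
Since $a^*_D=0$, the matrix $E_1\circ E_D$ is a scalar multiple of
$E_{D-1}$. Apply Proposition \ref{prop:known}(ii).
\end{proof}

Let $(k,a_1,\lambda,\mu)$ denote the parameters of the local graphs. Thus
$\mu\ge1$. The theory of strongly regular graphs \cite[Section 1.3]{BCN}
gives
\begin{equation}\label{eq:srg}
 \lambda=\mu+r-m,\qquad a_1=\mu+rm,\qquad k\mu=(a_1-r)(a_1+m),
\end{equation}
and shows that the multiplicity of $r$ is
\begin{equation}\label{eq:multr}
 \frac{(m-1)a_1(a_1+m)}{\mu(r+m)}.
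\end{equation}
Moreover $r$ and $m$ are integers, except possibly when
\begin{equation}\label{eq:conf}
 a_1=2\mu,\qquad rm=\mu,\qquad m-r=1.
\end{equation}

\begin{note}
In this paper $\lambda$ and $\mu$ always refer to the local graphs. They
are not abbreviations for $a_1$ and $c_2$.
\end{note}

\begin{definition}\label{def:eta}
For $\theta=\theta_1$ put $(\eta,\zeta)=(r,-m)$. For $\theta=\theta_D$ put
$(\eta,\zeta)=(-m,r)$.
\end{definition}

In both cases Lemma \ref{lem:ends} gives
\begin{equation}\label{eq:d12}
 d_1/d_2=-\zeta-1.
\end{equation}

\begin{lemma}\label{lem:eig}
Let $\theta\in\{\theta_1,\theta_D\}$, let $x,z\in X$, and put
$i=\partial(x,z)$. Then the function
\[
 \varphi(w)=u_{\partial(x,w)}-u_1u_i\qquad(w\in\G(z))
\]
lies in the $\eta$-eigenspace of $\Delta(z)$.
\end{lemma}

\begin{proof}
By \eqref{eq:cos} the values of $\varphi$ sum to zero. So it suffices to
show that $\varphi$ is orthogonal to each $\zeta$-eigenvector $v$ of
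$\Delta(z)$. Let $A$ denote the adjacency matrix of $\Delta(z)$, and let $J$
denote the all-ones matrix. The vectors $\hat w$ $(w\in\G(z))$ have Gram
matrix $I+u_1A+u_2(J-I-A)$. Since $Jv=0$, this matrix multiplies $v$ by
$d_1+(1+\zeta)d_2$, which is zero by \eqref{eq:d12}. Hence
$\sum_wv(w)\hat w=0$. Now take the inner product with $\hat x$.
\end{proof}

\begin{corollary}\label{cor:u1}
We have $r>0$. For $\theta\in\{\theta_1,\theta_D\}$,
\begin{equation}\label{eq:u1}
 1/u_1=\mu/\eta-\zeta-1.
\end{equation}
\end{corollary}

\begin{proof}
In Lemma \ref{lem:eig} take $i=1$ and evaluate $A\varphi=\eta\varphi$ at
$x$. This gives $a_1(u_1-u_1^2)=\eta(1-u_1^2)$, so $u_1=\eta/(a_1-\eta)$.
Since $\G$ contains an induced path on four vertices, $\theta_1>0$ by
interlacing. Hence $r>0$. To get \eqref{eq:u1} use $a_1=\mu-\eta\zeta$.
\end{proof}

\section{The local partitions}

For each $i$ $(2\le i\le D-1)$ fix vertices $x,z$ at distance $i$, and
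partition $\G(z)$ into the cells
\[
 P_-=\G(z)\cap\G_{i-1}(x),\qquad P_0=\G(z)\cap\G_i(x),\qquad
 P_+=\G(z)\cap\G_{i+1}(x).
\]
These have sizes $c_i$, $a_i$, $b_i$. No edge joins $P_-$ to $P_+$, so
$P_0$ is nonempty because $\Delta(z)$ is connected. It is known that this
partition is equitable \cite{JK1,JKT}. We include a short proof.

\begin{lemma}\label{lem:equit}
There exist positive integers $p_i,g_i,e_i,f_i$ with the following
properties.
\begin{itemize}
\item[\rm(i)] Each vertex of $P_-$ has $p_i$ neighbors in $P_0$.
\item[\rm(ii)] Each vertex of $P_0$ has $g_i$ neighbors in $P_-$ and $e_i$
neighbors in $P_+$.
\item[\rm(iii)] Each vertex of $P_+$ has $f_i$ neighbors in $P_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the constant function $1$ and the two functions from Lemma
\ref{lem:eig}. They are nonzero eigenvectors of $\Delta(z)$ for distinct
eigenvalues, and they are constant on each cell. So they span the space of
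all functions that are constant on each cell, and this space is invariant
under the adjacency matrix. Thus the partition is equitable. The four
integers are positive because $\Delta(z)$ is connected.
\end{proof}

\begin{lemma}\label{lem:quot}
For $\theta\in\{\theta_1,\theta_D\}$ and $2\le i\le D-1$,
\begin{align}
 (p_i+g_i-a_1+\eta)\,d_i&=e_i\,d_{i+1},\label{eq:q1}\\
 (e_i+f_i-a_1+\eta)\,d_{i+1}&=g_i\,d_i,\label{eq:q2}\\
 p_i+g_i+e_i+f_i&=2a_1-\eta-\zeta,\label{eq:q3}\\
 \mu c_i=f_ig_i,\qquad \mu b_i&=p_ie_i.\label{eq:q4}
\end{align}
\end{lemma}

\begin{proof}
With the notation of Lemma \ref{lem:eig}, the function $(a_1I-A)\varphi$
takes the values $p_id_i$, $e_id_{i+1}-g_id_i$, $-f_id_{i+1}$ on $P_-$,
$P_0$, $P_+$. It equals $(a_1-\eta)\varphi$. Subtracting consecutive values
we obtain \eqref{eq:q1} and \eqref{eq:q2}. These say that $a_1-\eta$ is an
eigenvalue of
\[
 \begin{pmatrix}p_i+g_i&-e_i\\-g_i&e_i+f_i\end{pmatrix}.
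\]
This holds for both choices of $\theta$, so taking the trace gives
\eqref{eq:q3}. For \eqref{eq:q4}, count the paths of length two in
$\Delta(z)$ from a fixed vertex of $P_+$ to $P_-$, and from a fixed vertex
of $P_-$ to $P_+$.
\end{proof}

\begin{definition}\label{def:ge}
We abbreviate $\gamma=g_2$ and $e=e_{D-1}$.
\end{definition}

\begin{lemma}\label{lem:ratios}
We have $p_2=rm$ and $f_{D-1}=a_1$. For $\theta\in\{\theta_1,\theta_D\}$,
\begin{equation}\label{eq:ratios}
 \frac{d_1}{d_2}=-\zeta-1,\qquad
 \frac{d_2}{d_3}=\frac{\mu-\zeta-\gamma}{\gamma},\qquad
 \frac{d_D}{d_{D-1}}=\frac{-\zeta-e}{e}.
\end{equation}
Moreover $e<m$ and
\begin{equation}\label{eq:glast}
 g_{D-1}=(e+r)(m-e)/e.
\end{equation}
\end{lemma}

\begin{proof}
Let $i=2$ and $w\in P_-$. The neighbors of $w$ in $P_-$ are the common
neighbors of $x,z$ in $\Delta(w)$. There are $\mu$ of these, so
$p_2=a_1-\mu=rm$. For $i=D-1$ the cell $P_+$ contains no edge, since
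$a_D=0$. So $f_{D-1}=a_1$.

The first equation in \eqref{eq:ratios} is \eqref{eq:d12}. The second
follows from \eqref{eq:q2}, \eqref{eq:q3} with $i=2$. The third follows from
\eqref{eq:q1}, \eqref{eq:q3} with $i=D-1$. Finally take $\theta=\theta_1$.
Then $(m-e)/e=d_D/d_{D-1}>0$, and \eqref{eq:q2} gives \eqref{eq:glast}.
\end{proof}

\begin{example}
For two familiar families the parameters are as follows.
\[
\begin{array}{c|ccccc}
 \G&r&m&\mu&\gamma&e\\ \hline
 J(2D,D)&D-2&2&2&2&1\\
 \text{halved $2D$-cube}&2D-4&2&4&3&1
\end{array}
\]
\end{example}

\begin{corollary}\label{cor:e1}
If $e=1$ then $k_D=1$.
\end{corollary}

\begin{proof}
Combine Corollary \ref{cor:which}, line \eqref{eq:ratios}, and Lemma
\ref{lem:sym}.
\end{proof}

Our task is therefore to rule out $e\ge2$.

\begin{lemma}\label{lem:int}
If $e\ge2$, then $D\ge4$ and $r,m$ are integers.
\end{lemma}

\begin{proof}
Counting the walks of length two from a vertex of $\G_D(x)$ to $\G_D(x)$,
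we find
\begin{equation}\label{eq:p2D}
 p^D_{2D}=k(b_{D-1}-1)/c_2.
\end{equation}
Suppose $D=3$. Then $b_1b_2/c_2=k_3\ge1+p^3_{23}$, and by \eqref{eq:p2D}
this becomes $a_2\ge a_1b_2$. Counting the edges between $P_0$ and $P_+$
gives $a_2e=a_1b_2$. So $e=1$, a contradiction.

Suppose that $r,m$ are not both integers. By \eqref{eq:conf},
\eqref{eq:q4}, \eqref{eq:glast},
\[
 c_{D-1}=2g_{D-1}=2\mu/e+2-2e<\mu.
\]
But for $i=2$ the cell $P_-$ induces a graph of valency $\mu$ on $c_2$
vertices. So $\mu<c_2\le c_{D-1}$, a contradiction.
\end{proof}

\section{The smallest eigenvalue}

In this section we treat one of the two alternatives in Corollary
\ref{cor:which}.

\begin{proposition}\label{prop:small}
If $\G$ is $Q$-polynomial with respect to $\theta_D$, then $e=1$.
\end{proposition}

\begin{proof}
Suppose $e\ge2$. Then $D\ge4$ and $r,m$ are positive integers. Take
$\theta=\theta_D$ and put $t_i=|d_i|$, $B=-\beta$, $w=t_2/t_3$. By
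\eqref{eq:ratios},
\begin{equation}\label{eq:neg}
 t_1/t_2=r+1,\qquad r-\mu=\gamma(w-1),\qquad t_D/t_{D-1}=1+r/e.
\end{equation}
By Lemma \ref{lem:std}(iii),(iv) the hypotheses of Lemma \ref{lem:convex}
hold, and $B=r+1+1/w$. In particular $w>1$, so $r>\mu$ and $r\ge2$.

First assume $D\ge5$. By Lemma \ref{lem:convex}(ii) we have $w>(r+1)/2$.
Hence $\gamma(r-1)<2(r-\mu)\le2(r-1)$, so $\gamma=1$ and $w\le r$. Now
$t_4/t_3=B-w>1$. By Lemma \ref{lem:convex}(iii),
\[
 t_D/t_{D-1}=B-t_{D-2}/t_{D-1}>B-1>r\ge1+r/2.
\]
This contradicts \eqref{eq:neg}.

Next assume $D=4$. Adding the two equations \eqref{eq:rec} and using Lemma
\ref{lem:ends},
\[
 1-u_4=\beta(u_1-u_3)=\beta u_1(1-u_4).
\]
So $1/u_1=\beta=d_1/d_2+d_3/d_2$. By \eqref{eq:d12} and \eqref{eq:u1} we get
$d_3/d_2=\mu/\eta$, that is, $m=\mu w$. Also $B=w+t_4/t_3$, and therefore
\begin{equation}\label{eq:rw}
 r(1-1/e)=w-1/w.
\end{equation}
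In particular $r\le2w-2/w$. Since $w+2/w>2$,
\[
 \gamma(w-1)=r-\mu\le2w-2/w-1<3(w-1),
\]
so $\gamma\le2$. Note also that if $w$ is an integer, then $w$ divides $e$
by \eqref{eq:rw}.

Suppose $\gamma=2$. Then $\mu=r-2w+2<2$. So $\mu=1$ and $w=m$. Hence $m$
divides $e$, contradicting $e<m$.

Thus $\gamma=1$, and $w=r-\mu+1$ is an integer with $w\ge2$. We have
$w\le e<m=\mu w$, so $\mu\ge2$ and $r\ge w+1$. On the other hand
\eqref{eq:rw} and $e\ge w$ give $r\le w+1$, with equality only if $e=w$.
Consequently
\[
 \mu=2,\qquad e=w,\qquad r=w+1,\qquad m=2w.
\]
By \eqref{eq:srg} we have $\lambda=3-w$, so $w\in\{2,3\}$. In each case
line \eqref{eq:srg} and Lemmas \ref{lem:quot}, \ref{lem:ratios} determine
the intersection numbers. Line \eqref{eq:cos} and Lemma \ref{lem:std}(ii)
then give the multiplicity of $\theta_4$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 &w=2&w=3\\ \hline
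 b_0,\ldots,b_3&99,\,84,\,60,\,8&352,\,325,\,252,\,27\\
 c_1,\ldots,c_4&1,\,3,\,35,\,99&1,\,4,\,91,\,352\\
 |X|&8008&114228\\
 \theta_4&-22&-66\\
 u_1,\ldots,u_4&-\frac29,\,\frac1{12},\,-\frac5{72},\,\frac5{16}
   &-\frac3{16},\,\frac1{20},\,-\frac7{240},\,\frac7{45}\\
 \text{multiplicity}&468/5&2672/7
\end{array}
\]
Neither multiplicity is an integer, a contradiction.
\end{proof}

\section{The second largest eigenvalue}\label{sec:second}

From here through Section \ref{sec:four} we suppose $e\ge2$. By Corollary
\ref{cor:which} and Proposition \ref{prop:small}, $\G$ is $Q$-polynomial
with respect to $\theta_1$. We take $\theta=\theta_1$ and write
\[
 b=m-1,\qquad [i]=1+b+\cdots+b^{i-1}.
\]
By Lemmas \ref{lem:ratios} and \ref{lem:int} we have $D\ge4$, the number
$b$ is an integer with $b\ge e\ge2$, and
\begin{equation}\label{eq:pos}
 d_1/d_2=b,\qquad d_D/d_{D-1}=(m-e)/e<b.
\end{equation}
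Thus Lemma \ref{lem:convex} applies with $t_i=d_i$ and $B=\beta$.

\begin{proposition}\label{prop:geom}
We have $d_i=b^{1-i}d_1$ for $1\le i\le D$.
\end{proposition}

\begin{proof}
By \eqref{eq:ratios} we may write $d_3/d_2=v/w$, where $v,w$ are coprime
positive integers. Then $\beta=b+v/w$, and $v<w$ by Lemma
\ref{lem:convex}(i). In view of \eqref{eq:rec} it suffices to show that
$v=1$ and $w=b$.

For $2\le i\le D$ put $n_i=w^{i-2}d_i/d_2$. By \eqref{eq:rec},
\[
 n_2=1,\qquad n_3=v,\qquad n_{i+1}=(bw+v)n_i-w^2n_{i-1}\quad(3\le i\le D-1).
\]
By induction the $n_i$ are integers coprime to $w$, and consecutive $n_i$
are coprime. So the fraction $d_D/d_{D-1}=n_D/(wn_{D-1})$ is in lowest
terms. Comparing it with \eqref{eq:pos}, we obtain a positive integer $j$
such that
\begin{equation}\label{eq:j}
 e=jwn_{D-1},\qquad m=j(n_D+wn_{D-1}).
\end{equation}
In particular $2\le w\le e\le b$.

First assume $D=4$. By \eqref{eq:j},
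\[
 m\ge n_4+wn_3=v^2+w(mv-w)\ge1+w(m-w)\ge m.
\]
Equality holds throughout, so $v=1$ and $w=m-1=b$.

Next assume $D\ge5$. By Lemma \ref{lem:convex}(ii) we have $w/v>b/2$. Since
$w\le b$ this gives $v=1$ and $w>b/2$. Now $n_{D-1}=1$ by \eqref{eq:j} and
$e\le b$. Hence $d_{D-1}=w^{3-D}d_2<d_3$. If $w<b$, then
$d_4/d_3=\beta-w>1$, and Lemma \ref{lem:convex}(iii) gives $d_{D-1}>d_3$.
Therefore $w=b$.
\end{proof}

\begin{lemma}\label{lem:par}
We have $e=b$. The integer $\alpha=\gamma-1$ is positive, and
\[
 \mu=\alpha m,\qquad r=\alpha b[D-2],\qquad a_1=\alpha m[D-1],\qquad
 c_2=\gamma m.
\]
\end{lemma}

\begin{proof}
By Proposition \ref{prop:geom} and \eqref{eq:ratios} we get $e=b$ and
$\mu=\alpha m$. So $\alpha\ge1$. By Lemma \ref{lem:ends} we have
$u_D=-b^{1-D}$. Since $1-u_D=\sum_id_i$, we find $d_1=(b^{D-1}+1)/[D]$ and
$u_1=b[D-2]/[D]$. Now \eqref{eq:u1} gives $\mu/r=m/(b[D-2])$. This
determines $r$, and then $a_1$ by \eqref{eq:srg}. For $i=2$, line
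\eqref{eq:q1} gives $e_2=b(1+r-\alpha b)$ and line \eqref{eq:q2} gives
$f_2=\alpha m^2$. So $c_2=\gamma m$ by \eqref{eq:q4}.
\end{proof}

\section{Diameter at least five}

We use Neumaier's claw bound, together with the accompanying results of
Bruck and Bose, in the following form.

\begin{proposition}\label{prop:claw}
{\rm(\cite{N}; see also \cite[Section 8.6]{BV})}
Let $\Delta$ denote a connected strongly regular graph with parameter $\mu$,
whose nontrivial eigenvalues are integers $r>0$ and $-m\le-2$. Assume
\[
 r+1>\tfrac12m(m-1)(\mu+1).
\]
Then $\Delta$ is the block graph of an orthogonal array with $\mu=m(m-1)$,
or of a Steiner system with $\mu=m^2$. In particular $\Delta$ is the point
graph of a partial geometry in which each point is on $m$ lines, and each
point off a line is collinear with exactly $\mu/m$ points of that line.
\end{proposition}

Once Proposition \ref{prop:claw} is shown to apply, the next result can be
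deduced from \cite{KL}. We give a direct count.

\begin{proposition}\label{prop:five}
We have $D=4$.
\end{proposition}

\begin{proof}
Suppose $D\ge5$. Then $r\ge\alpha b[3]$, so
\[
 2(r+1)-m(m-1)(\mu+1)\ge\alpha b(b^2+1)+2-b(b+1)>0.
\]
Thus Proposition \ref{prop:claw} applies to the local graphs.

Fix adjacent vertices $x,w$. The lines through $w$ in $\Delta(x)$ partition
$\G(x)\cap\G(w)$ into cliques $L_1,\ldots,L_m$ of size $a_1/m=r+\alpha$.
Each vertex of one clique has exactly $\alpha-1$ neighbors in each other
clique. Here $\alpha\in\{b,b+1\}$, so $\alpha\ge2$.

Fix $y\in L_1$, and let $y'$ denote one of the $r+1$ vertices of $L_2$ that
are not adjacent to $y$. The set $\G(y)\cap\G(y')$ induces a graph of
valency $\mu$ on $c_2$ vertices, and this graph contains the edge $xw$. So
in this graph $x,w$ have at least $2\mu-c_2=(\alpha-1)m$ common neighbors.
In other words, $y,y'$ have at least $(\alpha-1)m$ common neighbors in
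$L_1\cup\cdots\cup L_m$. Exactly $2(\alpha-1)$ of them are in $L_1\cup L_2$.

Hence there are at least $(r+1)(\alpha-1)(m-2)$ paths of length two from
$y$ to $L_2$ whose middle vertex is in $L_3\cup\cdots\cup L_m$. The exact
number of such paths is $(m-2)(\alpha-1)^2$. Since $m\ge3$ and $\alpha\ge2$
we get $r+1\le\alpha-1$. This contradicts $r\ge\alpha b[3]$.
\end{proof}

\section{A Diophantine equation}

For the case $D=4$ we need a fact about integers. It makes no reference to
$\G$, and it is proved by the classical method of Vieta descent.

\begin{lemma}\label{lem:vieta}
Let $\alpha,b,N$ denote positive integers such that
\begin{equation}\label{eq:dio}
 (\alpha-b)(\alpha-b-1)=N(\alpha b+1).
\end{equation}
Then $N=t(t+1)$ for a positive integer $t$, and
$\gcd(\alpha-b,N)\in\{t,t+1\}$. With $n=N+2$, one of the following holds.
\begin{itemize}
\item[\rm(i)] $\alpha=t+1$ and $b=n\alpha-1$.
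\item[\rm(ii)] $\alpha=nt+1$ and $b\in\{t,\;n\alpha-t-1\}$.
\item[\rm(iii)] $\alpha+1\ge(t+1)(n^2-t-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $N$. Equation \eqref{eq:dio} reads
$\alpha^2-n\alpha b+b^2-\alpha+b-N=0$. So its set of integer solutions is
preserved by the two involutions
\[
 \alpha\mapsto\alpha'=nb+1-\alpha,\qquad\qquad b\mapsto b'=n\alpha-1-b.
\]
If $\alpha,b$ are positive then $\alpha',b'$ are nonnegative. Indeed, when
one variable is positive and the other negative, the left side of
\eqref{eq:dio} is positive and the right side is not.

Since $N>0$, either $\alpha\ge b+2$ or $b>\alpha$. In the first case
$\alpha'=(b^2+b-N)/\alpha<b$. In the second case
$b'=(\alpha^2-\alpha-N)/b<\alpha$. So by applying the involutions
alternately we descend to a solution with a zero coordinate. This solution
is $(0,t)$ or $(t+1,0)$, where $t\ge1$ and $N=t(t+1)$.

Modulo $N$, each involution sends $\alpha-b$ to $1-(\alpha-b)$. So
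$\alpha-b$ is congruent to $-t$ or $t+1$. This proves the assertion about
the greatest common divisor.

Now reverse the descent. Starting from $(t+1,0)$, we meet the solution (i)
and then a solution with $\alpha=n^2(t+1)-n-t$. Since $n+t-1=(t+1)^2$, this
value gives equality in (iii). Starting from $(0,t)$, we meet the two
solutions (ii) and then a solution with $\alpha=n^3t+n^2-n-2nt$, which is
larger still. In all later steps $\alpha$ does not decrease.
\end{proof}

\section{Diameter four}\label{sec:four}

We return to the setting of Section \ref{sec:second}, now with $D=4$. Recall
that $\gamma=\alpha+1$ and $m=b+1$. Put
\[
 Y=1+\alpha m,\qquad F=(b^2+1)[3],\qquad c=\gcd(6,b-1).
\]
Using \eqref{eq:srg} and Lemmas \ref{lem:quot}, \ref{lem:ratios},
\ref{lem:par} we obtain
\begin{equation}\label{eq:array}
\begin{aligned}
 &k=c_4=[4](1+\alpha[3]),\qquad c_2=\gamma m,\qquad c_3=[3]Y,\\
 &b_1=b[3](1+\alpha bm),\qquad b_2=b^2m(1+\alpha b^2),\qquad b_3=b^3.
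\end{aligned}
\end{equation}
Thus $\G$ has classical parameters $(4,b,\alpha,1+\alpha[3])$.

\begin{lemma}\label{lem:div}
The following hold.
\begin{itemize}
\item[\rm(i)] $\alpha b+1$ divides $(\alpha-b)(\alpha-b-1)$.
\item[\rm(ii)] $\gamma Y$ divides $b^5(b-1)(1+\alpha b^2)$.
\item[\rm(iii)] $Y$ divides $\gamma^5(2\alpha+1)(\alpha^2+3\alpha+1)$.
\item[\rm(iv)] $\gamma$ divides $c\,b(b+1)$.
\item[\rm(v)] $(\alpha,b)\ne(4,55)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i): The integer \eqref{eq:multr} equals $b[3](1+\alpha[3])/(\alpha b+1)$.
Modulo $\alpha b+1$ we have $b(1+\alpha[3])\equiv-(b^2+1)$, so $F\equiv0$.
Also $b(\alpha-b)\equiv-(b^2+1)$ and $b(\alpha-b-1)\equiv-[3]$. Since $b$ is
coprime to $\alpha b+1$, the assertion follows.

(ii): By \eqref{eq:p2D} and \eqref{eq:array},
\[
 p^2_{44}=\frac{k_4}{k_2}\,p^4_{24}=\frac{b_2b_3(b_3-1)}{c_2c_3}
 =\frac{b^5(b-1)(1+\alpha b^2)}{\gamma Y}.
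\]

(iii): Modulo $Y$ we have $\alpha b\equiv-\gamma$,
$\alpha(b-1)\equiv-(2\alpha+1)$, and
$\alpha(1+\alpha b^2)\equiv\alpha^2+3\alpha+1$. Multiply the numerator in
(ii) by $\alpha^7$.

(iv): We have
\[
 p^4_{22}=\frac{c_3c_4}{c_2}=\frac{FY(1+\alpha[3])}{\gamma},\qquad
 p^4_{24}=\frac{F(b-1)(1+\alpha[3])}{\gamma}.
\]
Modulo $\gamma$ we have $Y\equiv-b$ and $1+\alpha[3]\equiv-bm$. So $\gamma$
divides both $b^2mF$ and $b(b-1)mF$, and hence $bmF$. By (ii), $\gamma$ also
divides $b^5(b-1)^2m$. Thus $\gamma$ divides $bm\gcd(F,b^4(b-1)^2)$. The
integer $F$ is coprime to $b$, congruent to $6$ modulo $b-1$, and divisible
by neither $4$ nor $9$. So this greatest common divisor divides $c$.

(v): By \cite[Corollary 8.4.2, Theorem 8.4.3]{BCN}, or directly from
\eqref{eq:cos} and Lemma \ref{lem:std}(ii), the number $\alpha b^2m$ is an
eigenvalue of $\G$ with multiplicity
\[
 \frac{b^2(b^2+1)\,[3]\,(b^2-b+1)(1+\alpha bm)(1+\alpha[3])(2+\alpha[3])}
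      {(1+\alpha b)(1+\alpha m)(1+\gamma b^2)}.
\]
For $(\alpha,b)=(4,55)$ this is
\[
 \frac{3025\cdot3026\cdot3081\cdot2971\cdot12321\cdot12325\cdot12326}
      {221\cdot225\cdot15126}.
\]
The prime $2521$ divides $15126$ but no factor of the numerator.
\end{proof}

\begin{proposition}\label{prop:none}
No integers $\alpha\ge1$ and $b\ge2$ satisfy all five conditions of Lemma
{\rm\ref{lem:div}}.
\end{proposition}

\begin{proof}
Suppose that $\alpha,b$ satisfy these conditions, which we refer to as
(i)--(v). By (i), equation \eqref{eq:dio} holds for an integer $N\ge0$.

\medskip\noindent{\em Claim 1. We have $N\ne0$.}

\medskip\noindent{\em Proof of Claim 1.}
Otherwise $\alpha\in\{b,b+1\}$. If $\alpha=b$, then $Y=[3]$ and
$b^3\equiv1\pmod Y$. By (ii), $[3]$ divides $2(b-1)$, which is impossible.
If $\alpha=b+1$, then $b+2$ divides $2c$ by (iv). This forces $b=4$. Then
$Y=26$ does not divide $6^5\cdot11\cdot41$, contradicting (iii). Claim 1
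follows.

\medskip
Let $t,n$ be as in Lemma \ref{lem:vieta}. By (iv) we may write
$\gamma=h_0h_1h_2$, where $h_0\mid6$, $h_1\mid b$ and $h_2\mid b+1$.
Reducing \eqref{eq:dio} modulo $h_1$ gives $N\equiv2$. Modulo $h_2$ we have
$\alpha\equiv b\equiv-1$, so $h_2$ divides $\alpha-b$ and $2N$. By Lemma
\ref{lem:vieta},
\begin{equation}\label{eq:h}
 h_1\mid N-2,\qquad\qquad h_2\mid2t\quad\text{or}\quad h_2\mid2(t+1).
\end{equation}

\medskip\noindent{\em Claim 2. We have $t\ge2$.}

\medskip\noindent{\em Proof of Claim 2.}
Suppose $t=1$, so $N=2$. By \eqref{eq:h}, $\gamma$ divides $24b$. Write
$\gamma=gy$ and $b=gz$, where $g=\gcd(\gamma,b)$. Then $y$ divides $24$, and
\eqref{eq:dio} becomes
\[
 gq=3y-5z,\qquad\text{where}\quad q=y^2-4yz+z^2=(z-2y)^2-3y^2.
\]
We have $9q\equiv-26z^2$ modulo $3y-5z$, and $q$ is coprime to $z$. So $q$
divides $26$. Since $q$ is a square modulo $3$, we get
$q\in\{1,-2,13,-26\}$. We test whether $3y^2+q$ is a square for these $q$
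and the eight divisors $y$ of $24$. The resulting pairs $(y,z)$ are
\begin{gather*}
 (1,1),\ (1,3),\ (1,4),\ (1,6),\ (2,9),\ (3,1),\ (3,5),\\
 (3,7),\ (3,11),\ (4,1),\ (4,15),\ (6,1),\ (6,23).
\end{gather*}
We require that $g=(3y-5z)/q$ is a positive integer and that $\gamma,b\ge2$.
Four cases remain, and each one violates (ii) or (iii).
\[
\begin{array}{cc|c|l}
 \alpha&b&Y&\text{contradiction}\\ \hline
 2&7&17&17\nmid3^5\cdot5\cdot11\\
 5&18&96&\gamma Y=576\nmid18^5\cdot17\cdot1621\\
 27&7&7\cdot31&31\nmid28^5\cdot55\cdot811\\
 68&253&23\cdot751&751\nmid69^5\cdot137\cdot4829
\end{array}
\]
Claim 2 follows.

\medskip\noindent{\em Claim 3. We have $\alpha=t+1$ and $b=n\alpha-1$.}

\medskip\noindent{\em Proof of Claim 3.}
By Claim 2 and \eqref{eq:h} we have $\gamma\le12(n-4)(t+1)$. Since
$n-6\ge t$,
\[
 (n^2-t-1)-12(n-4)=(n-6)^2+11-t>0.
\]
So the third alternative of Lemma \ref{lem:vieta} does not occur.

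Suppose the second alternative occurs. Then $\gamma=nt+2=(t+1)(t^2+2)$. If
$b=t$, then $t^2+2$ divides $ct$ by (iv). This is impossible because
$c\le t-1$. So $b=n\alpha-t-1$. Then $b(b+1)$ is congruent to $2$ modulo
$t+1$, and to $2(t-4)$ modulo $t^2+2$. By (iv), $t+1$ divides $12$ and
$t^2+2$ divides $12(t-4)$. Hence $t=2$, $\gamma=18$ and $b=133$. But $18$
does not divide $6\cdot133\cdot134$. Claim 3 follows.

\medskip
By Claims 2 and 3 we have $\alpha\ge3$, $n=\alpha^2-\alpha+2$, and
\[
 Y=n\alpha^2+1=\alpha^4-\alpha^3+2\alpha^2+1.
\]
Moreover $b\equiv-5\pmod\gamma$, so $\gamma$ divides $120$ by (iv). We
compare $Y$ with the factors in (iii), using the congruences
\begin{align*}
 16Y&\equiv27 &&\pmod{2\alpha+1},\\
 Y&\equiv-35\alpha-12 &&\pmod{\alpha^2+3\alpha+1},\\
 35^2(\alpha^2+3\alpha+1)&\equiv109 &&\pmod{35\alpha+12},\\
 Y&\equiv5-11\gamma &&\pmod{\gamma^2}.
\end{align*}
The first three show that $Y$ divides $27\cdot109\cdot\gcd(Y,\gamma^5)$. The
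fourth shows that $\gcd(Y,\gamma^5)$ is a power of $5$, and that it divides
$5$ unless $\gamma\equiv5\pmod{25}$.

Suppose $\gamma\equiv5\pmod{25}$, so that $\gamma\in\{5,30\}$. If $\gamma=5$
then $(\alpha,b)=(4,55)$, contradicting (v). If $\gamma=30$ then
$Y=25\cdot27383$, and $27383$ does not divide $27\cdot109$.

Therefore $Y$ divides $27\cdot109\cdot5=14715$. This forces $\alpha\le11$,
so $\alpha\in\{3,5,7,9,11\}$. The corresponding values of $Y$ are
\[
 73,\qquad551,\qquad2157,\qquad5995,\qquad13553.
\]
None of them divides $14715$, a contradiction.
\end{proof}

\section{The proof of Theorem \ref{thm:main} and its corollaries}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\G$ is not bipartite, so Assumption \ref{ass} holds.
Consider the positive integer $e$ from Definition \ref{def:ge}, and suppose
$e\ge2$. By Proposition \ref{prop:five} we have $D=4$. The integers
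$\alpha\ge1$ and $b\ge2$ from Section \ref{sec:second} then satisfy the
conditions of Lemma \ref{lem:div}. This contradicts Proposition
\ref{prop:none}. So $e=1$, and $k_D=1$ by Corollary \ref{cor:e1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:imp}]
If $a_D=0$, then $\G$ is imprimitive by Theorem \ref{thm:main}. The converse
was noted in the introduction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tight}]
(i): A tight graph is nonbipartite and has $a_D=0$, so Theorem
\ref{thm:main} applies.

(ii): Let $b$ denote the base of the classical parameters. It is an integer
other than $0,-1$ \cite[Proposition 6.2.1]{BCN}. By
\cite[Corollary 8.4.2]{BCN}, $\G$ is $Q$-polynomial with respect to an
eigenvalue whose differences satisfy $d_i=b^{1-i}d_1$. By (i) we have
$k_D=1$. So the distance-$D$ matrix is an involution, and its eigenvalue
$u_D$ is $\pm1$. Since $u_D\ne1$, Lemma \ref{lem:ends} gives $d_D=d_1$.
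Hence $b=1$. By the classification of Neumaier and Terwilliger
\cite[Theorem 6.1.1]{BCN}, $\G$ is a Hamming graph, a Doob graph, a Johnson
graph, a halved cube, or the Gosset graph. The nonbipartite graphs in this
list with $k_D=1$ are $J(2D,D)$, the halved $2D$-cube, and the Gosset graph.
\end{proof}

\section{Remarks}

We close with some comments on the hypotheses, and a problem.

The intersection arrays of the $Q$-polynomial antipodal double covers were
determined by Dickie and Terwilliger \cite{DT}. By Theorem \ref{thm:main},
their list contains the array of every nonbipartite $Q$-polynomial
distance-regular graph with $D\ge3$ and $a_D=0$.

The condition $k\ge3$ is needed in Corollary \ref{cor:imp}, since a cycle of
odd composite length is imprimitive and has $a_D=1$. The corollary remains
true for $D=2$, where each of its two conditions describes the complete
multipartite graphs.

The $Q$-polynomial property cannot be dropped from Corollary
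\ref{cor:tight}(i). The Patterson graph is tight and primitive, with
intersection array $\{280,243,144,10;1,8,90,280\}$. The proofs of Lemmas
\ref{lem:equit}, \ref{lem:quot} and \ref{lem:ratios} are valid for every
tight graph, and for the Patterson graph they give
$(r,m,\mu,\gamma,e)=(8,4,4,2,2)$.

\begin{problem}
Is the Patterson graph the only primitive tight distance-regular graph of
diameter four?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BI}
E.~Bannai, T.~Ito,
{\em Algebraic Combinatorics I: Association Schemes},
Benjamin/Cummings, Menlo Park, 1984.

\bibitem{BCN}
A.~E.~Brouwer, A.~M.~Cohen, A.~Neumaier,
{\em Distance-Regular Graphs}, Springer, Berlin, 1989.

\bibitem{BV}
A.~E.~Brouwer, H.~Van Maldeghem,
{\em Strongly Regular Graphs}, Cambridge University Press, Cambridge, 2022.

\bibitem{DKT}
E.~R.~van Dam, J.~H.~Koolen, H.~Tanaka,
Distance-regular graphs,
{\em Electron. J. Combin.} (2016), Dynamic Survey DS22; arXiv:1410.6294.

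\bibitem{DT}
G.~A.~Dickie, P.~Terwilliger,
Dual bipartite $Q$-polynomial distance-regular graphs,
{\em European J. Combin.} 17 (1996), 613--623.

\bibitem{JK1}
A.~Juri\v{s}i\'c, J.~Koolen,
A local approach to 1-homogeneous graphs,
{\em Des. Codes Cryptogr.} 21 (2000), 127--147.

\bibitem{JK2}
A.~Juri\v{s}i\'c, J.~Koolen,
Krein parameters and antipodal tight graphs with diameter 3 and 4,
{\em Discrete Math.} 244 (2002), 181--202.

\bibitem{JKT}
A.~Juri\v{s}i\'c, J.~Koolen, P.~Terwilliger,
Tight distance-regular graphs,
{\em J. Algebraic Combin.} 12 (2000), 163--197.

\bibitem{JV}
A.~Juri\v{s}i\'c, J.~Vidali,
Restrictions on classical distance-regular graphs,
{\em J. Algebraic Combin.} 46 (2017), 571--588.

\bibitem{KL}
J.~H.~Koolen, J.-H.~Lee, S.-D.~Li, Y.-H.~Li, X.~Liang, Y.-Y.~Tan,
On the (non-)existence of tight distance-regular graphs: a local approach,
{\em Electron. J. Combin.} 31 (2024).

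\bibitem{N}
A.~Neumaier,
Strongly regular graphs with smallest eigenvalue $-m$,
{\em Arch. Math.} 33 (1979), 392--400.

\bibitem{P1}
A.~A.~Pascasio,
Tight graphs and their primitive idempotents,
{\em J. Algebraic Combin.} 10 (1999), 47--59.

\bibitem{P2}
A.~A.~Pascasio,
Tight distance-regular graphs and the $Q$-polynomial property,
{\em Graphs Combin.} 17 (2001), 149--169.

\end{thebibliography}

\end{document}
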